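# The warped, resolved, deformed conifold takes any smooth flavour

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known flavoured versions of the baryonic branch of the Klebanov–Strassler solution use D5 branes smeared so as to preserve $SU(2)\times SU(2)$, and are obtained by integrating an ordinary differential equation numerically. We remove the symmetry assumption. For every smooth supersymmetric distribution of D5 branes on the deformed conifold with conical fall-off, every colour flux and every value of the resolution parameter, we prove that the BPS equations have exactly one solution with the standard conical asymptotics. The back-reaction need not be small. The dilaton stays below its asymptotic value, so each solution can be rotated into a smooth warped background, up to and including the decoupling limit. We compute the leading UV term of the warp factor and show that no non-zero distribution of this kind gives Klebanov–Strassler asymptotics.

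## 1 Introduction

Smearing is the main tool for following the back-reaction of many flavour branes in the gauge/string duality. The distribution is nearly always chosen to restore the isometries of the unflavoured background, because the BPS equations then depend on one variable. In this paper we will show that, for D5 branes on the resolved deformed conifold, this choice is unnecessary.

The baryonic branch of the Klebanov–Strassler theory [1] is described by the solution of Butti *et al* [2]. It can be generated from a fivebrane solution by a transformation known as rotation [3, 4]. Gaillard, Martelli, Núñez and Papadimitriou [5] extended the rotation to backgrounds with sources and applied it to the smeared flavours of [6]. Their flavoured solution was found numerically and is singular in the IR. The singularity was later removed by giving the sources a radial profile [7, 8], again using numerical integration at finite resolution. Existence of the unflavoured solutions was proved recently by Foscolo and Garcia-Fernandez [9] and by Podestà and Raffero [10].

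All of these solutions are invariant under $SU(2)\times SU(2)$. The rotation itself needs no symmetry, but it does need a seed solution with bounded dilaton. For general sources, a geometric flow and conditional estimates are available [11], but we know of no earlier existence theorem.

We will prove that the seed exists and is unique for an arbitrary smooth smearing form with conical fall-off. The allowed sources include every algebraic configuration of flavour branes, smeared over an arbitrarily small angular width.

The method is to turn on the sources continuously, and it borrows from the study of the source-free equations. Solving within an Aeppli class is the approach of [12, 13]. The one-form potential, its differential inequality and the regularity argument based on a matrix of unit determinant are adapted from Streets' work on pluriclosed flow [14]. The connection on $T\oplus T^*$ comes from [15, 16]. We add two things. The first is that D5 branes of positive tension preserve the maximum principles we need, including one for the linearised equations. The second is a bound on the size of the strongly back-reacted region, which is the main difficulty on a non-compact space.

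Section 2 sets up the problem and states the result, and section 3 proves it. In section 4 we extract the UV behaviour of the rotated backgrounds, and we conclude in section 5. Technical calculations are collected in four appendices.

## 2 Rotating solutions with general sources

### 2.1 The seed equations and the rotation

We work on the deformed conifold
$$X=\Big\{z\in\mathbb C^4:\ \sum_a z_a^2=1\Big\},\qquad r=|z|^{2/3}\ge 1 .$$
Let $g_0$ be its Ricci-flat metric [17], with Kähler form $J_0$. The overall scale of $g_0$ is arbitrary and plays the role of the parameter $c$ of [5]. At infinity $r$ is proportional to the radius of the cone over $T^{1,1}$. The metric $g_{\rm flat}$ induced from $\mathbb C^4$ is uniformly equivalent to $r g_0$.

We write $u=O_s$ if $|\nabla_0^k u|_0\le C_k r^{s-k}$ for all $k$, and $u=O_{s+}$ if $u=O_{s+\epsilon}$ for all $\epsilon>0$. A subscript $0$ on a norm, trace or derivative refers to $g_0$.

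A seed solution is a Hermitian metric $g$ on $X$, with two-form $J$, and a dilaton $\Phi=\Phi_\infty-\phi$, such that
$$J^3=e^{4\phi}J_0^3,\qquad d\big(e^{-2\phi}J\wedge J\big)=0,\qquad F_3=i(\partial-\bar\partial)J,\qquad dF_3=\Xi . \tag{2.1}$$
These are the torsional equations of [5], written in terms of the complex structure. The four-form $\Xi=-2i\partial\bar\partial J$ is the smearing form.

The result of [5] is that, for any solution of (2.1) and any constant $\kappa$, the string frame background
$$\begin{aligned}
ds^2&=\hat h^{-1/2}dx_{1,3}^2+e^{2\Phi}\hat h^{1/2}ds_6^2, & \hat h&=e^{-2\Phi}-\kappa^2,\\
B&=\kappa e^{2\Phi}J, & F_5&=-\kappa(1+*_{10})\,d\hat h^{-1}\wedge{\rm vol}_4,
\end{aligned}\tag{2.2}$$
with the same $\Phi$ and $F_3$, is a supersymmetric solution of Type IIB supergravity with sources wherever $\hat h>0$. Here $ds_6^2$ is the metric $g$. The decoupling limit is $\kappa=e^{-\Phi_\infty}$.

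### 2.2 Smearing without symmetry

Supersymmetric D5 branes wrap holomorphic curves. We therefore call $\Xi$ *admissible* if it is a smooth, real, closed $(2,2)$-form with
$$\Xi\wedge i\lambda\wedge\bar\lambda\ge0\quad\text{for all }(1,0)\text{-forms }\lambda,\qquad\quad \Xi=O_{-4}. \tag{2.3}$$
The first condition says that the density of branes is non-negative. The second is the fall-off of a finite number of branes spread over a finite solid angle.

There are many such forms. Let $\mathcal C\subset X$ be any algebraic curve, possibly singular or reducible. Let $\mu$ be any smooth probability density of compact support on $SO(4,\mathbb C)$. Then
$$\Xi=4\pi^2\int \delta_{\gamma(\mathcal C)}\,d\mu(\gamma) \tag{2.4}$$
is admissible, as we check in Appendix D. It approaches the localised configuration $\mathcal C$ as $\mu$ concentrates at the identity.

### 2.3 The new solutions

**Theorem.** *Fix the scale of $g_0$, real numbers $\Phi_\infty$ and $N_c$, and an admissible $\Xi$. There is exactly one smooth solution of (2.1) with*
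$$J-J_0=O_{-2+},\qquad \int_{S^3}F_3=4\pi^2N_c, \tag{2.5}$$
*where $S^3=X\cap\mathbb R^4$. Unless $\Xi=0$ and $N_c=0$, it has $\Phi<\Phi_\infty$ everywhere. The background (2.2) is then smooth for all $0\le\kappa\le e^{-\Phi_\infty}$.*

The fall-off in (2.5) allows the $r^{-2}\log r$ terms present in the symmetric solutions.

## 3 Constructing the flavoured seed

### 3.1 A one-form potential

We will use the standard theory of elliptic operators on asymptotically conical spaces [18]. Let $C_s$ denote weighted Hölder spaces of tensors of size $r^s$. Let $L$ be an operator with scalar elliptic symbol that approaches a Laplacian of the cone at a power rate. Call $s$ an *exponent* if the cone Laplacian annihilates a homogeneous tensor of size $r^s$.

* **(L1)** If $s$ is not an exponent, $L:C_s\to C_{s-2}$ is Fredholm, with the same index as the corresponding Laplacian of $g_0$. The cokernel of the latter is its kernel in $C_{-4-s}$.
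* **(L2)** If $u\in C_s$, $Lu\in C_{s'-2}$ and $[s',s]$ contains no exponent, then $u\in C_{s'}$. On crossing an exponent, $u$ is a solution of the cone equation at that exponent plus terms of faster decay.

Functions and one-forms have no exponents in $(-4,0)$. In this range their Laplacians for $g_0$ are invertible, by the maximum principle and (L1). For functions the only exponent in $[0,1)$ comes from the constants. It follows that, if $g-g_0$ decays at a power rate, the operator
$$\Delta=g^{k\bar l}\partial_k\partial_{\bar l}$$
on functions is invertible for $-4<s<0$. For $0<s<1$ it is onto, and its kernel consists of the constants.

In Appendix B we construct a real $(1,1)$-form $\chi=O_{-2+}$ with
$$-2i\partial\bar\partial\chi=\Xi,\qquad \int_{S^3}i(\partial-\bar\partial)\chi=4\pi^2N_c,\qquad {\rm tr}_0\chi=0 . \tag{3.1}$$
We identify $J=ig_{k\bar l}\,dw^k\wedge d\bar w^l$ with the matrix $g_{k\bar l}$, and likewise for $\chi$. For $0\le t\le1$ consider
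$$g=g_0+t\chi+A+A^\dagger,\qquad A_{k\bar l}=\partial_{\bar l}\xi_k,\qquad \xi=O_{-3/4}, \tag{3.2}$$
where $\xi$ is a $(1,0)$-form. This solves the Bianchi identity with source $t\Xi$. Appendix B also shows that every metric obeying the Bianchi identity and (2.5) has this form with $t=1$.

The torsion of the Chern connection $\nabla$ of $g$ is
$$T_{ij\bar l}=\partial_ig_{j\bar l}-\partial_jg_{i\bar l}=tT^\chi_{ij\bar l}+\partial_{\bar l}\beta_{ij},\qquad \beta_{ij}=\partial_i\xi_j-\partial_j\xi_i, \tag{3.3}$$
where $T^\chi=O_{-3+}$ is built from $\chi$ in the same way. We use holomorphic coordinates in which $\det g_0$ is constant. The remaining equation in (2.1) then reads $\partial_i(e^{2\phi}g^{i\bar j})=0$. Since
$$\partial_i\big(e^{2\phi}g^{i\bar j}\big)=e^{2\phi}g^{k\bar j}\mathcal E_k,\qquad \mathcal E_i\equiv g^{k\bar l}T_{ik\bar l}-2\partial_i\phi, \tag{3.4}$$
it is equivalent to $\mathcal E=0$.

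Let $\mathcal M_t$ be the set of positive metrics (3.2) with $\mathcal E=0$. We will show that it has exactly one element for every $t$.

### 3.2 The sign of the sources

From now on repeated lower indices are contracted in a unitary frame for $g$. Let $S_{i\bar j}=R_{k\bar k i\bar j}$ be the trace of the Chern curvature on its form indices, and define
$$Q_{i\bar j}=T_{ik\bar p}\overline{T_{jk\bar p}},\qquad
\sigma_{i\bar j}=-g^{k\bar l}\big(\partial_k\partial_{\bar l}g_{i\bar j}+\partial_i\partial_{\bar j}g_{k\bar l}-\partial_i\partial_{\bar l}g_{k\bar j}-\partial_k\partial_{\bar j}g_{i\bar l}\big).$$
The tensor $\sigma$ is half the contraction of $t\Xi$ with $J$, so $\sigma\ge0$ by (2.3). In Appendix A we show that $\mathcal E=0$ implies
$$S=Q+\sigma\ge0,\qquad \nabla_kT_{ij\bar k}=0 . \tag{3.5}$$

The trace of the first equation is
$$-4\Delta\phi={\rm tr}\,Q+t*(\Xi\wedge J)\ge 0. \tag{3.6}$$
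As $\phi\to0$ at infinity, the maximum principle gives $\phi\ge0$. If $\phi$ vanishes at one point it vanishes everywhere, and then $T=0$ and $F_3=0$. This proves the statement about the dilaton in the theorem. We will also use its consequence
$${\rm tr}_0\,g-3\ \ge\ \log\frac{\det g}{\det g_0}=4\phi\ \ge\ 0. \tag{3.7}$$

Next, let $\alpha$ be any $(1,0)$-form. Set $A_{k\bar l}=\partial_{\bar l}\alpha_k$, $V^i=g^{i\bar j}\overline{\alpha_j}$ and $Y_{k\bar p}=V^iT_{ik\bar p}$, so that $Q(V,\bar V)=|Y|^2$. Commuting two derivatives and using (3.5) gives
$$\Delta|\alpha|^2=|\nabla^{1,0}\alpha|^2+|A|^2+|Y|^2+\sigma(V,\bar V)+2\,{\rm Re}\big(V^i\nabla_k\nabla_{\bar k}\alpha_i\big). \tag{3.8}$$
Replacing partial derivatives by covariant ones gives
$$g^{k\bar l}\big(\partial_iA_{k\bar l}-\partial_kA_{i\bar l}\big)=\partial_i\,{\rm tr}A-\nabla_k\nabla_{\bar k}\alpha_i+T_{ik\bar p}A_{p\bar k}. \tag{3.9}$$

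*Splitting the potential*

For $g\in\mathcal M_t$, solve $\Delta u=g^{k\bar l}\partial_{\bar l}\xi_k-2\phi$ with $u=O_{1/4}$. Put $\alpha=\xi-\partial u$ and $f=2\,{\rm Re}\,u$. This does not change $\beta$. With $A$ now built from $\alpha$,
$$g_{k\bar l}=(g_0+t\chi+A+A^\dagger)_{k\bar l}+\partial_k\partial_{\bar l}f,\qquad {\rm tr}A=2\phi . \tag{3.10}$$
By (3.3) and (3.9), the equation $\mathcal E=0$ becomes
$$\nabla_k\nabla_{\bar k}\alpha_i=T_{ik\bar p}A_{p\bar k}+\theta_i,\qquad \theta_i=t\,g^{k\bar l}T^\chi_{ik\bar l}. \tag{3.11}$$
The torsion term completes the square $|A+Y^\dagger|^2$ in (3.8). Therefore
$$\Delta|\alpha|^2\ge-2|\alpha||\theta| . \tag{3.12}$$

Let $\tau={\rm tr}_g\,g_0$, and let $\lambda_i$ be the eigenvalues of $g$ relative to $g_0$. The traces of (3.10) with respect to $g$ and to $g_0$ are
$$-\Delta f=\sum_i\big(\lambda_i^{-1}-1+\log\lambda_i\big)+t\,{\rm tr}_g\chi, \tag{3.13}$$
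$$\Delta_0f={\rm tr}_0\,g-3-2\,{\rm Re}\,{\rm tr}_0A . \tag{3.14}$$
The sum in (3.13) equals $\tau-3+4\phi$. It is non-negative and of second order in $g-g_0$. Since ${\rm tr}_0\chi=0$, the whole right-hand side is $O_{-7/2}$. After subtracting a constant we thus have $f=O_{-3/2}$.

Applying (L2) to (3.11) gives $\alpha=O_{-1+}$. Hence every element of $\mathcal M_1$ has the fall-off (2.5).

At $t=0$, equation (3.12) forces $\alpha=0$. Then (3.13) gives $f\ge0$, while (3.14) and (3.7) give $f\le0$. So $\mathcal M_0=\{g_0\}$.

### 3.3 Adding a few more branes

Let $g_*\in\mathcal M_{t_*}$. For small $\xi\in C_{-3/4}$, with $A=\bar\partial\xi$ as in (3.2), define
$$P(t,\xi)=\mathcal E\big(g_*+(t-t_*)\chi+A+A^\dagger\big)-i\partial\lambda,\qquad \lambda={\rm Im}\,{\rm tr}_{g_*}A .$$
By (3.4), $\partial_{\bar j}(e^{2\phi}g^{k\bar j}\mathcal E_k)$ is real for any metric. So $P=0$ implies
$${\rm Re}\,\partial_{\bar j}\big(e^{2\phi}g^{k\bar j}\partial_k\lambda\big)=0, \tag{3.15}$$
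and $\lambda=0$ by the maximum principle. The zeros of $P$ are therefore the solutions in the gauge $\lambda=0$. This gauge can always be reached, with a bounded change of $\xi$, by adding $i\partial$ of a real function.

We linearise in $\xi$ at $(t_*,0)$. The variation of $2\phi$ is ${\rm Re\,tr}A$, and that of $g^{k\bar l}$ is $-(A+A^\dagger)_{l\bar k}$. Using (3.9) we obtain
$$(\mathcal L\xi)_i=-\nabla_k\nabla_{\bar k}\xi_i-T_{ik\bar p}(A^\dagger)_{p\bar k}. \tag{3.16}$$
This operator has index zero by (L1). If $\mathcal L\xi=0$, then (3.8) becomes
$$\Delta|\xi|^2=|\nabla^{1,0}\xi|^2+|A-Y|^2+\sigma(V,\bar V)\ge0,$$
so a decaying $\xi$ vanishes. Thus $\mathcal L$ is invertible, however large the torsion is.

By the implicit function theorem, the solutions near $(t_*,g_*)$ form a single curve parameterised by $t$. Elliptic regularity gives $\xi=O_{-3/4}$ along it.

### 3.4 Bounding the back-reaction

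We now show that such a curve cannot degenerate. Constants $C$ below may depend on $g_0$ and $\chi$, but not on $t$ or on the solution.

Fix $\delta$ small and $R_0$ large, so that
$$\Delta r^{-s}\le-C^{-1}r^{-s-2},\qquad s=\tfrac32,\ \tfrac85,\ 3, \tag{3.17}$$
wherever $r\ge R_0/4$ and $|g-g_0|_0\le\delta$. This is possible because $s(s-4)<0$.

Given a solution, let $R\ge R_0$ be the smallest radius such that
$$|g-g_0|_0+|\beta|_0\le\delta\,(R/r)^{7/4}\qquad\text{for } r\ge R. \tag{3.18}$$
It measures the size of the strongly back-reacted region, and our aim is to bound it. The constants $C$ will not depend on $R$. We write $m=\min(1,R/r)$.

If $F$ is increasing and convex, then $i\partial\bar\partial F(\log r)\ge C^{-1}\min(F',F'')\,r^{-2}J_0$, as one sees by computing in $\mathbb C^4$. In particular, for any metric $g$,
$$\Delta r^{1/4}\ge C^{-1}\tau r^{-7/4},\qquad \Delta\log(1+r)\ge C^{-1}\tau r^{-3}. \tag{3.19}$$

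*A lower bound on the metric*

The forms $dz_a$ are holomorphic, so (3.8) shows that $\sum_a|dz_a|^2$ is subharmonic. This sum is comparable to $r\tau$, and it is at most $CR$ on $r=R$. Hence
$$\tau\le CR/r\qquad\text{for } r\le R. \tag{3.20}$$

*An upper bound on the metric*

Give the bundle $T^{1,0}\oplus T^{*1,0}$ the metric induced by $g$. Let $D$ be the unitary connection whose $(0,1)$ part is
$$D''(V,\lambda)=(\bar\partial V,\ \bar\partial\lambda+\iota_VT).$$
Its mean curvature $K=[D_k,D_{\bar k}]$ has diagonal blocks $S-Q$ and $-(S-Q)^T$. The off-diagonal blocks are $\nabla_kT_{ij\bar k}$ and its adjoint. By (3.5),
$$K={\rm diag}(\sigma,-\sigma^T). \tag{3.21}$$

The holomorphic vector fields $V_{ab}=z_a\partial_b-z_b\partial_a$ are tangent to $X$ and satisfy
$$\sum_{a<b}V_{ab}\otimes\bar V_{ab}=|z|^2g_{\rm flat}^{-1}. \tag{3.22}$$
Consider the ten sections
$$s_{ab}=R^{-1}(V_{ab},-\iota_{V_{ab}}\beta),\qquad s_a=R^{-1/2}(0,dz_a),$$
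and let $W$ be the sum of their squared norms. By (3.22) and (3.7), $W\ge C^{-1}r^2/R^2$.

We have $D''s_a=0$, and (3.3) gives $D''s_{ab}=R^{-1}(0,t\iota_{V_{ab}}T^\chi)$. Expand the last expression in the $dz_a$, using the flat orthogonal projection onto $TX$. Then $D''s=\nu s$, where $\nu$ is a $10\times10$ matrix of $(0,1)$-forms. It equals $tR^{-1/2}$ times a fixed $O_{-9/4}$ matrix.

We may thus regard $s$ as one section of $(T^{1,0}\oplus T^{*1,0})\otimes\mathbb C^{10}$, annihilated by the $(0,1)$ part of a unitary connection. The mean curvature $K'$ of this connection differs from $K$ by at most $C\tau r^{-3}$. For such a section, $\Delta|s|^2=|D^{1,0}s|^2-\langle K's,s\rangle$. The Cauchy–Schwarz inequality and the bound $\sigma(V_{ab},\bar V_{ab})\le C\tau r^{-2}$ now give
$$\Delta\log W\ge-\frac{\langle K's,s\rangle}{W}\ge-C\tau r^{-3}.$$

By (3.19), $\log W+C\log(1+r)$ is subharmonic. On $r=R$ we have $W\le C$, so $W\le C(R/r)^C$ inside. Together with (3.18), this proves
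$$C^{-1}g_0\le g\le Cg_0,\qquad|\beta|_0\le C\qquad\text{for } r\ge R/32 . \tag{3.23}$$
Appendix C upgrades these bounds to
$$|\nabla_0^kg|_0+|\nabla_0^k\beta|_0\le C_kr^{-k}\qquad\text{for } r\ge R/16. \tag{3.24}$$

*A comparison principle*

Suppose that $v\to0$ at infinity and that $p>0$ is a constant. We claim that
$$\Delta v\ge-p\,\tau r^{-7/4}m^{7/4}\quad\Longrightarrow\quad v\le Cp\,R^{1/4}m^{3/2}. \tag{3.25}$$
To see this, let $\psi=2R^{1/4}-r^{1/4}$ for $r\le R$ and $\psi=R^{1/4}m^{3/2}$ for $r\ge R$. By (3.17) and (3.19), $v-Cp\psi$ is strictly subharmonic away from $r=R$ when $C$ is large. Its radial derivative jumps upwards at $r=R$. It therefore has no local maximum, and the claim follows.

*The one-form potential*

Let $M=\sup|\alpha|\,m^{-3/4}$, which is finite. We have $|\theta|\le C\tau^{3/2}r^{-11/4}$, and $\tau^{1/2}\le CR^{1/2}$ by (3.20). So (3.12) gives
$$\Delta|\alpha|^2\ge-CMR^{1/2}\,\tau r^{-7/4}m^{7/4}.$$
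By (3.25), $M^2\le CMR^{3/4}$. That is,
$$|\alpha|\le CR^{3/4}m^{3/4}. \tag{3.26}$$
The important point is that the power of $R$ is less than one. By (3.23) and (3.24), Schauder estimates apply to the linear equation (3.11) on $r\ge R/8$. They bound the derivatives of $\alpha$, and in particular
$$|A|_0+|\beta|_0\le CR^{-1/4}m^{7/4}\qquad\text{for } r\ge R/8 . \tag{3.27}$$

*The scalar potential*

Since ${\rm tr}_0\chi=0$, equation (3.18) gives $|{\rm tr}_g\chi|\le C\tau r^{-7/4}m^{7/4}$ everywhere. Applying (3.25) to (3.13), we find
$$f\ge-CR^{1/4}m^{3/2}. \tag{3.28}$$

For the opposite direction, take a cut-off function $\zeta$ equal to $1$ on $r\le R/8$ and supported in $r<R/4$, with $0\le\zeta\le1$ and $|\nabla_0\zeta|\le C/R$. Write
$${\rm tr}_0A=g_0^{k\bar l}\partial_{\bar l}(\zeta\alpha_k)-g_0^{k\bar l}\alpha_k\partial_{\bar l}\zeta+(1-\zeta)\,{\rm tr}_0A .$$
Where $\zeta\neq1$, the gauge condition in (3.10) gives $|{\rm tr}_0A-2\phi|\le Cm^{7/4}|A|_0$. Inserting this in (3.14) and using (3.7), (3.26) and (3.27), we get
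$$\Delta_0f\ge-2\,{\rm Re}\,g_0^{k\bar l}\partial_{\bar l}(\zeta\alpha_k)-CR^{-1/4}m^{7/2}. \tag{3.29}$$

Multiply by $q=\min\big(1,(R/4r)^3\big)$ and integrate with the volume form of $g_0$. The divergence drops out, because $q=1$ on the support of $\zeta$. There is no boundary term at infinity, because $f=O_{-3/2}$. Hence
$$\int f\,(-\Delta_0q)\le CR^{23/4}.$$
By (3.17), $-\Delta_0q$ is a positive measure, and it is at least $C^{-1}R^3r^{-5}$ on $r>R/4$. Also $\int m^{3/2}(-\Delta_0q)\le CR^4$, so (3.28) controls the negative part of $f$. We conclude that
$$\int_{r>R/4}|f|\,r^{-5}\le CR^{11/4}. \tag{3.30}$$

Now rescale a shell $\ell/2<r<2\ell$, with $\ell\ge R/2$, to unit size. By (3.30), the $L^1$ norm of $f/\ell^2$ on it is at most $CR^{-1/4}(R/\ell)^3$. By (3.13), (3.24) and interior elliptic estimates, all derivatives of $f/\ell^2$ are bounded on a smaller shell. The interpolation inequality
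$$\|u\|_{C^k}\le C\|u\|_{L^1}^{2/3}\|u\|_{C^N}^{1/3},$$
valid for $N$ large in terms of $k$, then gives
$$|\nabla_0^kf|_0\le C_kR^{-1/6}R^2r^{-k}\qquad\text{for } r\ge R/2 . \tag{3.31}$$

### 3.5 Completing the proof

Substituting (3.27) and (3.31) in (3.10), we find
$$|g-g_0|_0+|\beta|_0\le CR^{-1/6}(R/r)^{7/4}\qquad\text{for } r\ge R/2 .$$
If $R$ were large, (3.18) would hold with $R/2$ in place of $R$, contradicting the definition of $R$. So $R$ is bounded, uniformly in $t$ and in the solution.

With $R$ bounded, the estimate on $W$ gives (3.23) and (3.24) on all of $X$. By (3.11), (3.13), (3.26) and (3.31), we then have $\alpha=O_{-3/4}$ and $\partial f=O_{-1}$ with uniform constants. Since $\theta=O_{-3+}$, we can compare $|\alpha|^2$ with $r^{-8/5}$ in (3.12). This improves the first bound to a uniform $\alpha=O_{-4/5}$.

By the Arzelà–Ascoli theorem, the potentials $\xi=\alpha+\frac12\partial f$ of any sequence of solutions have a subsequence converging in $C_{-3/4}$. The limit is again a solution, as (3.23) keeps the metric positive.

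The set of pairs $(t,g)$ with $g\in\mathcal M_t$ is therefore compact, and by section 3.3 it is locally a graph over $t$. So the number of elements of $\mathcal M_t$ is finite and independent of $t$. It equals one at $t=0$, and hence also at $t=1$. This proves the theorem. ∎

## 4 Comments on the UV behaviour

Let us take the decoupling limit, in which $\hat h=e^{-2\Phi_\infty}(e^{2\phi}-1)$. By (2.5), equation (3.6) reads
$$-\nabla_0^2(2\phi)=*_0(\Xi\wedge J_0)+O_{-6+},$$
where $\nabla_0^2=2\Delta_0$ is the Riemannian Laplacian. If $\mathcal G$ is the Green's function of $-\nabla_0^2$, it follows that
$$e^{2\Phi_\infty}\hat h(x)=\int_X\mathcal G(x,y)\,(\Xi\wedge J_0)(y)+O_{-4+}. \tag{4.1}$$
The leading term is linear in the sources and independent of $N_c$, even when the interior is strongly deformed.

This term cannot be removed by a special choice of smearing. For a closed positive form, Lelong's monotonicity formula [19] states that
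$$s^{-2}\int_{|z|\le s}\Xi\wedge J_{\rm flat}$$
is non-decreasing in $s$. Take $s=\ell^{3/2}$ and use $J_0\ge C^{-1}\ell^{-1}J_{\rm flat}$ on $r\le\ell$. If $\Xi\ne0$, we obtain for large $\ell$
$$C^{-1}\ell^2\le\int_{r\le\ell}\Xi\wedge J_0\le C\ell^2, \tag{4.2}$$
where the upper bound comes from (2.3).

On a complete Ricci-flat six-manifold with Euclidean volume growth, $\mathcal G$ is comparable to ${\rm dist}^{-4}$ [20]. Combining this with (2.3), (4.1) and (4.2), we find that
$$C^{-1}r^{-2}\le\hat h\le Cr^{-2}\qquad\text{whenever }\Xi\neq0, \tag{4.3}$$
in every direction. Since $B$ is uniformly comparable to $J_0$, the induced D3 charge $n_f\propto\int_{r\le\ell}B\wedge\Xi$ grows like $\ell^2$.

In [5] this growth was found for one distribution and interpreted as Higgsing at all scales. We see that it holds for every non-zero admissible distribution. The Klebanov–Strassler behaviour $\hat h\sim r^{-4}\log r$ therefore requires $\Xi=0$. In particular, the decaying profiles introduced on phenomenological grounds in [8] cannot be superpositions of supersymmetric D5 branes with positive density, and giving up the symmetry does not help.

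## 5 Discussion

We have shown that the flavoured resolved deformed conifold exists, and is unique, for every smooth supersymmetric smearing with conical fall-off. The families of [5, 7, 8] are labelled by at most one radial function. The present family is labelled by a closed positive four-form depending on all six coordinates, with no restriction on $N_f/N_c$ or on $c>0$.

Uniqueness implies that the solution inherits any subgroup of $SO(4)$ that preserves $\Xi$. When the source is symmetric, a symmetric ansatz therefore misses no solution obeying (2.5).

Our estimates depend on bounds for $\Xi$ and on the scale of $g_0$. The theorem does not cover exactly localised branes, the singular massless source of [5], or the near-brane limit $c\to0$. Each of these is a limit of data that it does cover, and it would be interesting to find estimates that survive these limits. We have also not addressed the dual field theory.

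## Appendices

### A The curvature identities

In coordinates with $\det g_0$ constant, the definitions of $\phi$ and $\mathcal E$ read
$$g^{k\bar l}\partial_ig_{k\bar l}=4\phi_i,\qquad g^{k\bar l}\partial_kg_{i\bar l}=2\phi_i-\mathcal E_i . \tag{A.1}$$
Work at a point where $g_{k\bar l}=\delta_{kl}$, and write $\Gamma_{kil}=\partial_kg_{i\bar l}$. Applying $\partial_{\bar j}$ to (A.1) gives
$$\partial_i\partial_{\bar j}g_{k\bar k}=4\phi_{i\bar j}+\Gamma_{ikl}\overline{\Gamma_{jkl}},\qquad
\partial_k\partial_{\bar j}g_{i\bar k}=2\phi_{i\bar j}-\partial_{\bar j}\mathcal E_i+\Gamma_{kil}\overline{\Gamma_{jkl}} .$$
Insert these, and the conjugate of the second, in the definition of $\sigma$. The terms $\phi_{i\bar j}$ cancel. Comparing with $S_{i\bar j}=-\partial_k\partial_{\bar k}g_{i\bar j}+\Gamma_{kil}\overline{\Gamma_{kjl}}$, we find for any metric
$$S_{i\bar j}=Q_{i\bar j}+\sigma_{i\bar j}+\partial_{\bar j}\mathcal E_i+\partial_i\overline{\mathcal E_j}. \tag{A.2}$$

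If $\mathcal E=0$, a holomorphic derivative of (A.1) gives $\partial_i\partial_kg_{j\bar k}=2\phi_{ij}+\Gamma_{ilk}\Gamma_{kjl}$. Hence
$$\partial_kT_{ij\bar k}=\Gamma_{ilk}\Gamma_{kjl}-\Gamma_{jlk}\Gamma_{kil}=\Gamma_{kil}T_{lj\bar k}+\Gamma_{kjl}T_{il\bar k}.$$
This is $\nabla_kT_{ij\bar k}=0$, and (3.5) follows.

### B Solving the Bianchi identity

In this appendix all operators refer to $g_0$. Recall that $H^2(X)=H^2_c(X)=0$, and that decaying harmonic one-forms vanish by the Bochner formula.

*Rapidly decaying harmonic two-forms vanish*

Let $y=O_s$ be harmonic, with $-3<s<-2$. Integration by parts produces no boundary term, so $y$ is closed and coclosed. Integrating radially from infinity and using $H_c^2(X)=0$, we can write $y=da$ with $a=O_{s+1}$. Subtracting a gradient makes $a$ coclosed. It is then a decaying harmonic one-form, so $y=0$.

*Construction of $\chi$*

By (L1) and the previous paragraph, the Hodge Laplacian $\Delta_d$ on two-forms is onto at weights just above $-2$. By duality the same holds for four-forms. As $\Delta_d$ preserves type, (L2) gives a real $(2,2)$-form $\Theta=O_{-2+}$ with $\Delta_d\Theta=\Xi$.

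The form $d\Theta$ is a decaying harmonic five-form, so it vanishes. The Kähler identities then give
$$\Xi=2\bar\partial\bar\partial^*\Theta=-2i\partial\bar\partial\Lambda\Theta,$$
where $\Lambda$ is contraction with $J_0$.

To adjust the flux we use the $B$ field $\eta$ of the Klebanov–Strassler solution [1, 21]. It is a real $(1,1)$-form of size $r^{-2}\log r$. The complex three-form of that solution has type $(2,1)$, so $i(\partial-\bar\partial)\eta$ is proportional to its RR flux. It is therefore closed and has non-zero period on $S^3$.

We take $\chi=\Lambda\Theta+b\eta+i\partial\bar\partial v$. The constant $b$ fixes the period, and $v=O_{0+}$ solves the Poisson equation that sets ${\rm tr}_0\chi=0$. This gives (3.1).

*Completeness of the ansatz*

Let $J$ obey the Bianchi identity and (2.5). Then $y=J-J_0-\chi=O_{-2+}$ has $\partial\bar\partial y=0$, and $i(\partial-\bar\partial)y$ has zero period.

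Let $\dot{\mathcal E}$ be the linearisation of $\mathcal E$ at $g_0$. Solve $\mathcal L\xi=\dot{\mathcal E}(y)$ with $\xi=O_{-1+}$, and set $y'=y-A-A^\dagger$. This does not change the period. The argument of (3.15) shows that $\dot{\mathcal E}(y')=0$. Linearising (A.2) then gives
$$\nabla_{\bar k}\nabla_ky'_{i\bar j}+R_{k\bar l i\bar j}\,y'_{l\bar k}=0,$$
which says that $y'$ is harmonic. We must show that $y'=0$.

A harmonic two-form on the cone with exponent $-2$ is invariant under dilations. When we integrate by parts on a shell the two boundary terms cancel, so it is closed and coclosed. Since $b_1(T^{1,1})=0$ and $b_2(T^{1,1})=1$, it is a multiple of the harmonic form $\omega_2$ of $T^{1,1}$. The exponent $-2$ is a double root of the radial equation. By (L2), every harmonic two-form on $X$ that is $O_{-2+}$ therefore equals
$$(a_1\log r+a_2)\,\omega_2+O_{-2-\epsilon}.$$

If $a_1=0$, integration by parts shows that the form is closed. Then $H^2(X)=0$ gives $a_2=0$, and the form vanishes by the first paragraph. The space of these harmonic forms is thus at most one-dimensional.

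Applying the construction $y\mapsto y'$ to $\eta$ produces an element of this space with non-zero period. Since $y'$ has zero period, $y'=0$. This is (3.2) with $t=1$.

### C Interior regularity

Rescale a ball of radius a small fixed multiple of $r$ to unit size, and choose holomorphic coordinates $w^i$ in which the background data have uniformly bounded derivatives. Let $G$ be the Gram matrix of the frame $(\partial_i,-\iota_{\partial_i}\beta)$, $(0,dw^j)$. It determines $g$ and $\beta$, and $\det G=1$. By (3.23), $G$ and $G^{-1}$ are bounded.

In this frame $D''$ depends only on $tT^\chi$. So (3.21) takes the form
$$g^{k\bar l}\big(\partial_k\partial_{\bar l}G-\partial_kG\,G^{-1}\partial_{\bar l}G\big)=\mathcal F(w,G,dG), \tag{C.1}$$
where $\mathcal F$ is uniformly smooth and at most linear in $dG$. An interior bound on $dG$ gives all higher derivatives, by $W^{2,p}$ and Schauder estimates.

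Suppose there is no such bound. Along a sequence of solutions, rescale about a point that maximises $|dG|$ times the distance to the boundary. We can arrange that $|dG|=1$ there, and that $|dG|\le2$ on balls exhausting $\mathbb C^3$. By the $W^{2,p}$ estimates a subsequence converges in $C^1_{\rm loc}$. The limit is a bounded, non-constant solution of (C.1) on $\mathbb C^3$ with $\mathcal F=0$.

For each constant vector $v$, the function $v^\dagger Gv$ is then a bounded subsolution of a uniformly elliptic equation. We apply the weak Harnack inequality [22, Theorem 9.22] to $\sup(v^\dagger Gv)-v^\dagger Gv$. This inequality bounds an $L^p$ mean of a non-negative supersolution on a ball by a constant times its infimum there. It shows that $v^\dagger Gv$ converges in measure to its supremum on large balls.

By polarisation, $G$ converges in measure to a constant matrix $G_\infty$. This matrix satisfies $G\le G_\infty$ and $\det G_\infty=1$. Since $\det G=1$ as well, $G=G_\infty$ everywhere. This contradiction proves (3.24).

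### D Smearing an algebraic curve

The current (2.4) is closed and positive. To bound it we use the metric $\hat g=g_{\rm flat}/|z|^2$, which is comparable to $g_0/r^2$. Elements of the support of $\mu$ change $\hat g$ and $|z|$ by bounded factors. By (3.22), the generators of $SO(4,\mathbb C)$ span the tangent space uniformly in this metric. The probability that $\gamma$ moves a given point into a given small $\hat g$-ball of radius $\epsilon$ is therefore at most $C\epsilon^6$.

Only the part of $\mathcal C$ where $|z|$ is comparable to its value on the ball can contribute. That part has bounded $\hat g$-area, because the Euclidean area of $\mathcal C\cap\{|z|\le s\}$ is at most a constant times $s^2\deg\mathcal C$. So the mass of $\Xi$ in the ball is at most $C\epsilon^6$, and $|\Xi|_{\hat g}\le C$.

Lie derivatives of $\Xi$ along the generators can be moved onto $\mu$, so they obey the same kind of bound. Hence $\Xi$ is smooth, and in terms of $g_0$ we have $\Xi=O_{-4}$.

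## References

[1] I. R. Klebanov and M. J. Strassler, "Supergravity and a confining gauge theory: duality cascades and χSB-resolution of naked singularities," hep-th/0007191.

[2] A. Butti, M. Graña, R. Minasian, M. Petrini and A. Zaffaroni, "The baryonic branch of Klebanov-Strassler solution," hep-th/0412187.

[3] J. Maldacena and D. Martelli, "The unwarped, resolved, deformed conifold," arXiv:0906.0591.

[4] R. Minasian, M. Petrini and A. Zaffaroni, "New families of interpolating type IIB backgrounds," arXiv:0907.5147.

[5] J. Gaillard, D. Martelli, C. Núñez and I. Papadimitriou, "The warped, resolved, deformed conifold gets flavoured," arXiv:1004.4638.

[6] R. Casero, C. Núñez and A. Paredes, "Towards the string dual of N=1 SQCD-like theories," hep-th/0602027.

[7] E. Conde, J. Gaillard and A. V. Ramallo, "On the holographic dual of N=1 SQCD with massive flavors," arXiv:1107.3803.

[8] E. Conde, J. Gaillard, C. Núñez, M. Piai and A. V. Ramallo, "A tale of two cascades," arXiv:1112.3350.

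[9] L. Foscolo and M. Garcia-Fernandez, "Cohomogeneity one solutions of the IIB system," arXiv:2609.28280.

[10] F. Podestà and A. Raffero, "Complete pluriclosed metrics with vanishing Bismut Ricci form on the affine quadric," arXiv:2609.27979.

[11] T. Fei, D. H. Phong, S. Picard and X. Zhang, "Estimates for a geometric flow for the Type IIB string," arXiv:2004.14529.

[12] M. Garcia-Fernandez, R. Rubio, C. S. Shahbazi and C. Tipler, "Canonical metrics on holomorphic Courant algebroids," arXiv:1803.01873.

[13] S. Picard and P.-L. Wu, "Balanced and Aeppli parameters for the heterotic moduli," arXiv:2401.05331.

[14] J. Streets, "Pluriclosed flow, Born-Infeld geometry, and rigidity results for generalized Kähler manifolds," arXiv:1502.02584.

[15] J.-M. Bismut, "A local index theorem for non-Kähler manifolds," Math. Ann. 284 (1989) 681.

[16] M. Garcia-Fernandez, J. Jordan and J. Streets, "Non-Kähler Calabi-Yau geometry and pluriclosed flow," arXiv:2106.13716.

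[17] P. Candelas and X. de la Ossa, "Comments on conifolds," Nucl. Phys. B342 (1990) 246.

[18] R. Lockhart and R. McOwen, "Elliptic differential operators on noncompact manifolds," Ann. Scuola Norm. Sup. Pisa 12 (1985) 409. For Hölder spaces see S. Marshall, *Deformations of special Lagrangian submanifolds*, D.Phil. thesis, Oxford (2002).

[19] J.-P. Demailly, *Complex analytic and differential geometry*, chapter III.

[20] P. Li and S.-T. Yau, "On the parabolic kernel of the Schrödinger operator," Acta Math. 156 (1986) 153.

[21] C. P. Herzog, I. R. Klebanov and P. Ouyang, "Remarks on the warped deformed conifold," hep-th/0108101.

[22] D. Gilbarg and N. S. Trudinger, *Elliptic partial differential equations of second order*, second edition, Springer (1983).
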